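\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fs{{\mathfrak s}}
\def\faq{\fa_{\rm q}}
\def\fah{\fa_{\rm h}}
\def\faqd{\fa_{\rm q}^*}
\def\fahd{\fa_{\rm h}^*}
\def\faqdc{\fa_{{\rm q}\C}^*}
\def\fadc{\fa_{\C}^*}
\def\ga{\alpha}
\def\gl{\lambda}
\def\gs{\sigma}
\def\gS{\Sigma}
\def\eps{\varepsilon}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
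\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\def\rhoQh{\rho_{Q{\rm h}}}
\def\rhoPh{\rho_{P{\rm h}}}
\def\Ad{\mathrm{Ad}}
\def\ad{\mathrm{ad}}
\def\End{\mathrm{End}}
\def\Lie{\mathrm{Lie}}
\def\Re{\mathrm{Re}\,}
\def\bs{\backslash}
\def\inp#1#2{\langle #1,#2\rangle}

\begin{document}
\title{A short construction of $H$-fixed distribution vectors and Eisenstein integrals for reductive symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of van den Ban and Kuit on the convergence, meromorphic continuation and intertwining relations of $H$-fixed distribution vectors in the minimal principal series of a reductive symmetric space $G/H$. The original proof rests on two convexity theorems and on the theory of the $\gs$-principal series. We replace these by elementary properties of a determinant and one computation with the Casimir element. The basic properties of the associated Eisenstein integrals follow.
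\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $G$ be a real reductive group of the Harish-Chandra class, $\gs$ an involution of $G$ and $H$ an open subgroup of $G^\gs$. The Eisenstein integrals of $G/H$ are matrix coefficients of $K$-finite vectors with $H$-fixed distribution vectors. In \cite{Ban88,Ban92} these distribution vectors are attached to the open $H$-orbits in a flag manifold. Harish-Chandra's Eisenstein integrals for a group come from a closed orbit instead. Van den Ban and Kuit \cite{BK} gave a construction that covers both, and the orbits in between.

Their central theorem can be described as follows; the notation is explained in Sections \ref{s:not}--\ref{s:ind}. Let $Q=MAN_Q$ be any minimal parabolic subgroup containing $A$. Let $\xi$ be a finite dimensional unitary representation of $M$ and $\eta$ a vector fixed by $M\cap H$. For $\gl\in\faqdc$ and $f$ in $\mathrm{Ind}_Q^G(\xi\otimes(-\bar\gl+\rhoQh)\otimes1)$, consider
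\[
\tag{I.1}\label{I1}
\inp{j_H(Q:\xi:\gl:\eta)}{f}=\int_{(H\cap Q)\bs H}\inp{\eta}{f(h)}.
\]
Let $P$ be a $\fq$-extreme parabolic subgroup with $P\succeq Q$. Then (\ref{I1}) converges absolutely on the closed set
\[
\tag{I.2}\label{I2}
\Omega_{P,Q}=\{\gl\in\faqdc\mid \Re\inp{\gl+\rho_P-\rhoPh}{\ga}\le0\ \text{ for all }\ga\in\gS(Q)_-\}.
\]
It is continuous on this set, holomorphic on its interior, extends meromorphically to $\faqdc$, and satisfies
\[
\tag{I.3}\label{I3}
j_H(P:\xi:\gl:\eta)=A(P:Q:\xi:\gl-\rhoQh)\,j_H(Q:\xi:\gl:\eta).
\]
See \cite[Thms.~7.1 and 7.8]{BK}. We prove all of this in Theorem \ref{t:main}, with convergence and holomorphy on an open neighborhood of $\Omega_{P,Q}$.

The proof in \cite{BK} has two deep inputs. The domain (\ref{I2}) comes from the convexity theorems of van den Ban \cite{Ban86} and of B\u{a}libanu and van den Ban \cite{BB}. These are proved by a study of properness, critical sets and Hessians, with an induction on the rank; the first also has a symplectic proof \cite{FO}. The meromorphic continuation is imported from the $\gs$-principal series \cite{Ban88,Ban92}, through a comparison of induced representations. Integrals like (\ref{I1}) have since been studied by Kuit and Sayag \cite{KuS} for real spherical spaces, and by Matringe, Offen and Yang \cite{MOY} for more general inducing data. These authors obtain convergence on a suitably shifted cone. For the continuation, the former use Bernstein--Sato theory, and the latter use the results of \cite{BD,CD} on open orbits.

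We need none of these results for Theorem \ref{t:main}. Our tool is the function
\[
\tag{I.4}\label{I4}
\Delta(x)=\pm\det\Big(B\big(\gs\Ad(x)^{-1}E_i,\ \Ad(x)^{-1}E_j\big)\Big)_{i,j},
\]
where $(E_i)$ is an orthonormal basis of the nilradical of a $\gs\theta$-stable parabolic subalgebra. It is right $H$-invariant and bounded by $1$ on $K$. In Section \ref{s:det} we observe that $\Delta\ge1$ on $N_Q$, for the relevant nilradicals. Comparing the two bounds gives the one inequality for which the convexity theorems were needed. In Section \ref{s:open}, Cramer's rule for the matrix in (\ref{I4}) shows that $j_H(P:\xi:\gl:\eta)$ is a $C^k$-function on $G$ when $\gl$ is far inside $\Omega_{P,P}$. A functional equation in $\gl$ may therefore be verified on the open orbit, hence at a single point. There it is an instance of the Cayley--Hamilton theorem.

Several ideas are taken from earlier work. The passage from $P$ to $Q$, by integration in stages, positivity and inversion of the intertwining operator, is that of \cite{BK}. Reading off the Iwasawa projection from a highest weight vector goes back to Harish-Chandra. Matrix coefficients of finite dimensional representations were used to describe Poisson kernels in \cite{OS,Ola}. Continuation by tensoring with a finite dimensional representation is the method of Vogan and Wallach \cite{VW}; it was applied to symmetric spaces in \cite[\S9]{Ban92} and \cite{CD}. The use of the Casimir element alone in translation arguments is also known, see for instance \cite{Kob}. What we add is Lemma \ref{l:key}, and a form of the translation argument that needs no classification of orbits and no uniqueness theorem for $H$-fixed vectors.

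Apart from standard structure theory and analysis, the proof of Theorem \ref{t:main} quotes only the classical properties of the operators occurring in (\ref{I3}), see Proposition \ref{p:KS}. The rest of the paper contains consequences. Corollary \ref{c:hull} recovers the larger domain of holomorphy of \cite[Cor.~7.10]{BK}; for this we quote, as \cite{BK} does, a result of \cite{BS} on singular hyperplanes. Sections \ref{s:eis} and \ref{s:group} treat the Eisenstein integrals.

\section{Notation and preliminaries}\label{s:not}

Fix a Cartan involution $\theta$ commuting with $\gs$, put $K=G^\theta$, and let $\fg=\fk\oplus\fp=\fh\oplus\fq$ be the eigenspace decompositions for $\theta$ and $\gs$. Let $B$ be a symmetric bilinear form on $\fg$, invariant under $G$, $\gs$ and $\theta$, such that $\inp{X}{Y}=-B(X,\theta Y)$ is an inner product. For a subgroup $S$ of $G$ we put $H_S=H\cap S$.

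Let $\faq$ be maximal abelian in $\fp\cap\fq$, and let $\fa=\fah\oplus\faq$ be maximal abelian in $\fp$, with $\fah=\fa\cap\fh$. We identify $\fa$ with $\fa^*$ and extend the inner product bilinearly to $\fadc$. Put $A=\exp\fa$, $A_{\rm h}=\exp\fah$ and $M=Z_K(\fa)$, and let $\gS$ be the set of roots of $\fa$ in $\fg$. Their non-zero restrictions to $\faq$ form a root system $\gS(\faq)$. Its Weyl group is realized in $K$, and so preserves multiplicities \cite{Ros}. We have
\begin{equation}\label{e:inh}
\fg_\ga\subseteq\fh\qquad(\ga\in\gS\cap\fahd).
\end{equation}
Indeed, $\fg_\ga$ is $\gs$-stable. If $U\in\fg_\ga\cap\fq$, then $U-\theta U\in\fp\cap\fq$ centralizes $\faq$, hence lies in $\faq$, and so $U=0$.

Let $\cP(A)$ be the set of minimal parabolic subgroups $Q=MAN_Q$ containing $A$. We write $\gS(Q)$ for the set of roots in $\fn_Q$, $\bar N_Q=\theta N_Q$, and
$$x\in N_Q\,a_Q(x)\,k_Q(x)$$
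for the Iwasawa decomposition $G=N_QAK$. The half sums, with multiplicities, of $\gS(Q)$ and $\gS(Q)\cap\fahd$ are denoted by $\rho_Q$ and $\rhoQh$. The set $\gS(Q)$ is the disjoint union of
$$\gS(Q,\gs)=\gS(Q)\cap\gs\gS(Q)\quad\text{and}\quad\gS(Q,\gs\theta)=\gS(Q)\cap\gs\theta\gS(Q).$$
Let $\gS(Q)_-$ be obtained from $\gS(Q,\gs\theta)$ by removing the roots $\ga\in\faqd$ for which $\gs\theta$ is the identity on $\fg_\ga$. Put
$$\Gamma(Q)^\circ=\{\mu\in\faqd\mid\inp{\mu}{\ga}\ge0\ \text{ for all }\ga\in\gS(Q)_-\}.$$
If $Z=Z_{\rm h}+Z_{\rm q}\in\fah\oplus\faq$ lies in the open positive chamber of $Q$, then
\begin{equation}\label{e:Z}
\ga(Z_{\rm h})>0\quad(\ga\in\gS(Q,\gs)),\qquad \ga(Z_{\rm q})>0\quad(\ga\in\gS(Q,\gs\theta)).
\end{equation}
In particular, $\Gamma(Q)^\circ$ has non-empty interior.

\section{Minimal parabolic subgroups}\label{s:par}

As in \cite{BK}, call $P\in\cP(A)$ \emph{$\fq$-extreme} if $\gS(P,\gs\theta)=\gS(P)\setminus\fahd$, and write $Q'\succeq Q$ if
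\begin{equation}\label{e:order}
\gS(Q,\gs\theta)\subseteq\gS(Q',\gs\theta)\quad\text{and}\quad\gS(Q',\gs)\subseteq\gS(Q,\gs).
\end{equation}
Every $Q$ admits a $\fq$-extreme $P\succeq Q$. To see this, choose $Z$ in (\ref{e:Z}) with $Z_{\rm q}$ regular for $\gS(\faq)$, and take the chamber containing $Z_{\rm q}+tZ_{\rm h}$ for small $t>0$.

\begin{lemma}\label{l:order}
Let $Q'\succeq Q$.
\begin{enumerate}
\item[\rm(a)] The set $\gS(Q')_-$ contains $\gS(Q)_-$ and $\gS(Q')\setminus\gS(Q)$. In particular, the last set does not meet $\fahd$, and $\rho_{Q'{\rm h}}=\rhoQh$.
\item[\rm(b)] The group $H_{N_Q}$ acts transitively on $(N_Q\cap N_{Q'})\bs N_Q$, and the stabilizer of the origin is $H_{N_{Q'}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inclusion in (a) is clear. Let $\ga\in\gS(Q)\setminus\gS(Q')$. The first condition in (\ref{e:order}) gives $\gs\ga\in\gS(Q)$. The second, applied to $-\ga$, gives $\gs\ga\in\gS(Q')$. Thus $\gs\theta(-\ga)=\gs\ga$ lies in $\gS(Q')$ and differs from $-\ga$. This proves (a).

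Writing $U\in\fg_\ga$ as $-\gs U+(U+\gs U)$, we also obtain $\fn_Q=(\fn_Q\cap\fn_{Q'})+(\fn_Q\cap\fh)$. Now if $N$ is a simply connected nilpotent Lie group and $N_1,N_2$ are analytic subgroups with $\fn=\fn_1+\fn_2$, then $N=N_1N_2$. For by induction this holds modulo the center; and a central element $z=\exp(U_1+U_2)$, with $U_i\in\fn_i$, equals $\exp U_1\exp U_2$, so that $n_1n_2z=n_1zn_2\in N_1N_2$. This gives transitivity. Finally, $H_{N_{Q'}}\subseteq N_{Q'}\cap\gs N_{Q'}\subseteq N_Q$ by (\ref{e:order}), which identifies the stabilizer.
\end{proof}

\section{Induced representations and densities}\label{s:ind}

Let $(\xi,\cH_\xi)$ be a finite dimensional unitary representation of $M$. For $0\le s\le\infty$, let $C^s(K:\xi)$ be the space of $C^s$-functions $f:K\to\cH_\xi$ with $f(mk)=\xi(m)f(k)$, and let $C^{-s}(K:\xi)$ be its conjugate linear dual. Integrable functions with this transformation rule embed in the dual through the pairing $\int_K\inp{u(k)}{f(k)}\,dk$. A $C^{-\infty}(K:\xi)$-valued function is called meromorphic if locally it is meromorphic with values in one of the Banach spaces $C^{-s}(K:\xi)$, $s<\infty$.

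For $\nu\in\fadc$ we extend $f$ to $G$ by
$$f_{Q,\nu}(x)=a_Q(x)^{\nu+\rho_Q}f(k_Q(x)).$$
Right translation of these functions defines the principal series $\pi_{Q,\xi,\nu}$. The pairing is invariant for $\pi_{Q,\xi,\nu}$ and $\pi_{Q,\xi,-\bar\nu}$, so that $\pi_{Q,\xi,\nu}$ extends to $C^{-\infty}(K:\xi)$. The following facts are classical; see \cite[\S7]{KSt} and \cite[\S1]{VW}.

\begin{prop}\label{p:KS}
Let $Q,Q'\in\cP(A)$. The integral
$$A(Q:Q':\xi:\nu)f(k)=\int_{N_Q\cap\bar N_{Q'}}f_{Q',\nu}(nk)\,dn$$
converges absolutely if $\Re\inp{\nu}{\ga}>0$ for all $\ga\in\gS(Q')\setminus\gS(Q)$. It extends to a meromorphic family of operators on $C^{\pm\infty}(K:\xi)$, which intertwines $\pi_{Q',\xi,\nu}$ with $\pi_{Q,\xi,\nu}$ and has a meromorphic inverse. Locally in $\nu$, both families lose a bounded number of derivatives. Their singularities lie in a locally finite union of hyperplanes $\inp{\nu}{\ga}=c$ with $\ga\in\gS(Q')\setminus\gS(Q)$. For compatible Haar measures, the adjoint of $A(Q:Q':\xi:\nu)$ is $A(Q':Q:\xi:-\bar\nu)$.
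\end{prop}

We turn to integration over $H_Q\bs H$. The group $H_Q$ lies in $Q\cap\gs Q=MA(N_Q\cap\gs N_Q)$, whose three factors are $\gs$-stable. Hence $H_Q=H_MA_{\rm h}H_{N_Q}$, with left Haar measure $dm\,da\,dn$. For $Y\in\fah$, the trace of $\ad Y$ on $\fh\cap\fn_Q$ equals that of $\frac12(1+\gs)\ad Y$ on $\fn_Q\cap\gs\fn_Q$. This is $(\rho_Q+\rhoQh)(Y)$, by (\ref{e:inh}) and because $\gS(Q,\gs\theta)$ contributes zero to $\rho_Q(Y)$. As $H$ is unimodular, the densities on $H_Q\bs H$ are therefore the functions $\varphi$ on $H$ with
$$\varphi(manh)=a^{\rho_Q+\rhoQh}\varphi(h)\qquad(man\in H_Q).$$
Recall from \cite[Ch.~VII, \S2]{Bou} how they are integrated: a measurable density $\varphi\ge0$ can be written as $\varphi(h)=\int_{H_Q}\psi(manh)\,dm\,da\,dn$ with $\psi\ge0$, and then $\int_{H_Q\bs H}\varphi=\int_H\psi$.

\begin{lemma}\label{l:stages}
Let $Q'\succeq Q$. Let $\varphi$ be a left $N_{Q'}$-invariant continuous function on $G$ whose restriction to $H$ is a density on $H_{Q'}\bs H$. If $\varphi\ge0$, or if this density is integrable, then
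$$\int_{H_{Q'}\bs H}\varphi=\int_{H_Q\bs H}\ \int_{N_Q\cap\bar N_{Q'}}\varphi(nh)\,dn,$$
for a Haar measure $dn$ independent of $\varphi$.
\end{lemma}

\begin{proof}
We may assume $\varphi\ge0$. The inner integral is the invariant integral over $(N_Q\cap N_{Q'})\bs N_Q$, which is $H_{N_{Q'}}\bs H_{N_Q}$ by Lemma \ref{l:order}(b). So if $\varphi|_H$ is the integral of $\psi$ over $H_{Q'}$, the inner integral is the integral of $\psi$ over $H_Q$. Both sides then equal $\int_H\psi$.
\end{proof}

We use this Haar measure in $A(Q:Q':\xi:\nu)$. Other choices change our formulas by positive constants.

\section{A determinant function}\label{s:det}

Let $G$, $\gs$ and $\theta$ act on the exterior algebra $\wedge\fg$, equipped with the induced inner product. For $X\in\faq$ put $\fn_X=\bigoplus_{\ga(X)>0}\fg_\ga$. Let $E_1,\dots,E_d$ be an orthonormal basis of $\fn_X$ consisting of root vectors, and put $v=E_1\wedge\dots\wedge E_d$. Since $\gs\theta$ preserves $\fn_X$, we have $\gs\theta v=\pm v$, and the $\fa$-weight $2\rho_X$ of $v$ lies in $\faqd$. Writing $E_i^x=\Ad(x)^{-1}E_i$, we define
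\begin{equation}\label{e:Delta}
\Delta_X(x)=\frac{\inp{\gs\theta(x^{-1}v)}{x^{-1}v}}{\inp{\gs\theta v}{v}}=\pm\det\big(B(\gs E_i^x,E_j^x)\big)_{i,j}\qquad(x\in G),
\end{equation}
where the sign does not depend on $x$. This real analytic function satisfies $\Delta_X(e)=1$ and
\begin{equation}\label{e:rules}
\Delta_X(maxh)=a^{-4\rho_X}\Delta_X(x),\qquad|\Delta_X(k)|\le1,
\end{equation}
for $m\in M$, $a\in A$, $h\in H$ and $k\in K$. If $\ga(X)\ge0$, then $\exp\fg_\ga$ acts unipotently on $\fn_X$, so $\Delta_X$ is left invariant under it.

\begin{lemma}\label{l:key}
Let $Q\in\cP(A)$ and $X\in\Gamma(Q)^\circ$. Then $\Delta_X\ge1$ on $N_Q$.
\end{lemma}

\begin{proof}
We have $N_Q=N'N''$, where $N'$ and $N''$ correspond to the roots in $\gS(Q)$ with $\ga(X)\ge0$ and $\ga(X)<0$, respectively. By left invariance under $N'$ it suffices to consider $n\in N''$. A root of $N''$ is not in $\gS(Q)_-$. So either it lies in $\gS(Q,\gs)$, or it lies in $\faqd$ and $\gs\theta$ is the identity on its root space. By (\ref{e:Z}), the limit
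$$n_0=\lim_{t\to\infty}\exp(-tZ_{\rm h})\,n\,\exp(tZ_{\rm h})$$
exists in $N_Q$ and is fixed by $\gs\theta$. By (\ref{e:rules}), conjugation by $A_{\rm h}$ does not change $\Delta_X$. Hence $\Delta_X(n)=\Delta_X(n_0)=\|n_0^{-1}v\|^2$. This is at least $1$, since $n_0^{-1}v-v$ is a sum of vectors of weights other than $2\rho_X$.
\end{proof}

\begin{prop}\label{p:ineq}
Let $Q\in\cP(A)$ and $\mu\in\Gamma(Q)^\circ$. Then $a_Q(h)^\mu\le1$ for all $h\in H$.
\end{prop}

\begin{proof}
Write $h=nak$ with $n\in N_Q$, $a\in A$ and $k\in K$. For $X\in\Gamma(Q)^\circ$ we find
$$1\le\Delta_X(n^{-1})=\Delta_X(n^{-1}h)=a^{-4\rho_X}\Delta_X(k)\le a^{-4\rho_X}.$$
This is the assertion for $\mu=\rho_X$.

The cone $\Gamma(Q)^\circ$ has interior points and is bounded by root hyperplanes, so it is a union of closed Weyl chambers of $\gS(\faq)$. Each of these is generated by its fundamental weights and by the vectors orthogonal to all roots. If $X$ is such a fundamental weight, then $\rho_X$ is a positive multiple of $X$: it lies in the span of the roots, is fixed by every reflection fixing $X$, and satisfies $\rho_X(X)>0$. If $\mu\in\faqd$ is orthogonal to all roots, then $a_Q(\cdot)^\mu$ is a positive character of $G$ that is inverted by $\gs$, hence trivial on $H$.
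\end{proof}

\section{H-fixed distribution vectors, the open orbit}\label{s:open}

In this section $P$ is $\fq$-extreme. Choose $X\in\faq$ on which $\gS(P,\gs\theta)$ is positive, and put
$$\fn_0=\fn_X,\qquad\Delta=\Delta_X,\qquad\rho_0=\rho_X=\rho_P-\rhoPh,\qquad\gamma=4\rho_0.$$
Since $\rho_0$ is the half sum, with multiplicities, of a positive system of $\gS(\faq)$,
\begin{equation}\label{e:dom}
\inp{\gamma}{\ga}>0\qquad(\ga\in\gS(P,\gs\theta)).
\end{equation}
The $B$-orthocomplement of $\fn_0$ is the parabolic subalgebra $\fs=\Lie(P)+\sum_{\ga\in\gS\cap\fahd}\fg_\ga$. Let $G'=\{x\in G\mid\Delta(x)\ne0\}$. As $\Delta(manh)=a^{-\gamma}$ for $man\in P$ and $h\in H$, this set contains $PH$.

For $\eta\in V:=\cH_\xi^{H_M}$ and $\gl\in\faqdc$, define $\eps_\gl(\eta):G\to\cH_\xi$ to be zero outside $PH$ and
$$\eps_\gl(\eta)(manh)=a^{\gl+\rho_0}\xi(m)\eta\qquad(man\in P,\ h\in H).$$
This is well defined because $H_P=H_MA_{\rm h}H_{N_P}$. By (\ref{e:inh}) we have $PH=N_0MAH$, with $N_0=\exp\fn_0$. Let $L$ be the group generated by the $\exp\fg_\ga$ with $\ga\in\gS\cap\fahd$. It lies in $H$, normalizes $N_0$ and is normalized by $MA$. Hence $PH$ and $\eps_\gl(\eta)$ are left $L$-invariant.

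If $manh\in K$, then $a=a_P(h)^{-1}$. Proposition \ref{p:ineq} therefore gives
\begin{equation}\label{e:bound}
\sup_K\|\eps_\gl(\eta)\|\le\|\eta\|\qquad(\gl\in\Omega_{P,P}).
\end{equation}

\begin{lemma}\label{l:smooth}
The set $PH$ is open and closed in $G'$. If $m\ge2$ is an integer and $\gl+m\gamma\in\Omega_{P,P}$, then $\eps_\gl(\eta)$ is of class $C^{m-2}$ on $G$, and its derivatives of order at most $m-2$ vanish outside $G'$.
\end{lemma}

\begin{proof}
Let $U\in\fg$. By (\ref{e:Delta}) and Cramer's rule there are $c_i\in C^\infty(G)$ with
$$\sum_ic_i(x)B(\gs E_i^x,E_j^x)=\Delta(x)B(U,E_j^x)\qquad(1\le j\le d).$$
As $B$ vanishes on $\fn_0\times\fn_0$, the element $\Delta(x)U-\sum_ic_i(x)(E_i^x+\gs E_i^x)$ is $B$-orthogonal to all $E_j^x$. Thus there is a smooth map $Y_U:G\to\fs$ such that
\begin{equation}\label{e:cramer}
\Delta(x)U\in\Ad(x)^{-1}Y_U(x)+\fh.
\end{equation}
Let $S$ be the analytic subgroup with Lie algebra $\fs$. Both $G'$ and $PH$ are unions of double cosets $SxH$, and by (\ref{e:cramer}) those in $G'$ are open. This proves the first assertion, and shows that $\eps_\gl(\eta)$ is smooth on $G'$.

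Let $\ell:\fs\to\End(\cH_\xi)$ be the linear map given by $\xi$ on $\fm$, by $\gl+\rho_0$ on $\fa$, and by zero on the root spaces. By (\ref{e:cramer}), the right derivative along $U$ satisfies
$$R_U\eps_\gl(\eta)=\Delta^{-1}\,\ell(Y_U)\,\eps_\gl(\eta)\qquad\text{on }G'.$$
By induction, a derivative of order $k$ has the form $\Delta^{-k}\Psi\,\eps_\gl(\eta)$ on $G'$, with $\Psi:G\to\End(\cH_\xi)$ smooth. Now $\eps_\gl(\eta)=\Delta^m\eps_{\gl+m\gamma}(\eta)$, and the last factor is locally bounded on $G$ by (\ref{e:bound}). So for $k\le m-2$ these derivatives are $O(\Delta^2)$, locally on $G$. Extended by zero, they are differentiable with zero derivative at every point outside $G'$. The second assertion follows.
\end{proof}

Since $H_P\bs H$ is an open subset of $P\bs G\simeq M\bs K$, we may normalize its integral so that
\begin{equation}\label{e:open}
\int_{H_P\bs H}\varphi=\int_{K\cap PH}\varphi(k)\,dk
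\end{equation}
for non-negative or integrable densities on this subset, that is, for functions on $PH$ with $\varphi(manx)=a^{2\rho_P}\varphi(x)$. Taking $\varphi=\inp{\eps_\gl(\eta)}{f_{P,-\bar\gl+\rhoPh}}$, we see from (\ref{e:bound}) that (\ref{I1}) converges for $Q=P$ and $\gl\in\Omega_{P,P}$, with
\begin{equation}\label{e:jeps}
j_H(P:\xi:\gl:\eta)=\eps_\gl(\eta)|_K.
\end{equation}

Let $\cC$ be the Casimir element of $B$, acting as a bi-invariant differential operator on $G$.

\begin{prop}\label{p:shift}
There exist $\phi\in C^\infty(G)$, a polynomial $q$ on $\faqdc\times\C$, and a polynomial map $b:\faqdc\to\End(V)$ with $\det b\not\equiv0$, such that for all $\gl\in\faqdc$ and $\eta\in V$,
\begin{equation}\label{e:shift}
q\big(\gl,\cC-\inp{\gl}{\gl}\big)\big(\phi\,\eps_\gl(\eta)\big)=\eps_{\gl+\gamma}(b(\gl)\eta)\qquad\text{on }G'.
\end{equation}
\end{prop}

\begin{proof}
Both sides vanish on the open set $G'\setminus PH$, so we work on $PH$.

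Let $\varpi$ be the representation of $G$ on $F=\End(\wedge^d\fg_\C)$ by conjugation. The element $e_H=\wedge^d\gs$ of $F$ is $H$-fixed. The eigenspaces for the largest and smallest eigenvalues of $X$ in $\wedge^d\fg$ are the lines through $v$ and $\gs v$. Hence the $\faq$-weight space of weight $\gamma$ in $F$ is one dimensional. It is spanned by the map $e_\gamma=\pm B(\cdot,v)v$ that sends $\gs v$ to $v$, and $e_\gamma$ is the component of $e_H$ in this weight space. Moreover, $\varpi(man)e_\gamma=a^\gamma e_\gamma$ for $man\in P$. Let $\phi(x)$ be the coefficient of $e_\gamma$ in the weight decomposition of $\varpi(x)e_H$.

Let $P$ act on $\cH_\xi\otimes F$ by $\kappa_\gl(man)=a^{\gl+\rho_0}\xi(m)\otimes\varpi(man)$. Let $\cE_\gl$ be the space of smooth functions $u:PH\to\cH_\xi\otimes F$ with $u(pxh)=\kappa_\gl(p)u(x)$ for $p\in P$ and $h\in H$. Such a function is determined by $u(e)$, and $\cC$ preserves $\cE_\gl$. We compute its action.

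The basis of $\theta\fn_0$ dual to $(E_i)$ is $(-\theta E_i)$. We have $\sum_i[E_i,-\theta E_i]=2\rho_0$ and $-\theta E_i\equiv\gs\theta E_i$ modulo $\fh$. In view of (\ref{e:inh}), $\cC$ is congruent modulo $U(\fg)\fh$ to
$$\omega=\cC_\fm+\cC_{\faq}-2\rho_0+2\sum_iE_i\,\gs\theta(E_i)\ \in\ U(\Lie(P)).$$
Here $\cC_\fm$ and $\cC_{\faq}$ are the Casimir elements of the restrictions of $B$, and $\rho_0$ is viewed as an element of $\faq$. Thus $(\cC u)(e)=\kappa_\gl(\omega)u(e)$ for $u\in\cE_\gl$. Only the action of $\cC_{\faq}-2\rho_0$ depends on $\gl$; on the $\faq$-weight $\nu$ of $F$ it is the scalar $\inp{\gl+\nu}{\gl+\nu}-\inp{\rho_0}{\rho_0}$. So $\cC-\inp{\gl}{\gl}$ acts on $u(e)$ by
$$T_\gl=\kappa_0(\omega)+2\,(1\otimes\varpi(\gl)).$$

This operator preserves the $P$-submodule $\cH_\xi\otimes e_\gamma$. Let $q(\gl,z)=\det(z-T_\gl)$ be its characteristic polynomial on the quotient, and let $r$ be the dimension of the quotient. By the Cayley--Hamilton theorem,
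\begin{equation}\label{e:CH}
q(\gl,T_\gl)(\eta\otimes e_H)=b(\gl)\eta\otimes e_\gamma,
\end{equation}
where $b(\gl):V\to\cH_\xi$ is linear, and polynomial in $\gl$ of degree at most $r$.

Now take $u(x)=\eps_\gl(\eta)(x)\otimes\varpi(x)e_H$. Then $q(\gl,\cC-\inp{\gl}{\gl})u$ is the element of $\cE_\gl$ whose value at $e$ is (\ref{e:CH}). This value is $H_M$-fixed, so $b(\gl)\eta\in V$, and the element equals $\eps_{\gl+\gamma}(b(\gl)\eta)\otimes e_\gamma$. Taking coefficients of $e_\gamma$ gives (\ref{e:shift}).

The part of (\ref{e:CH}) that is homogeneous of degree $r$ in $\gl$ is obtained by dropping $\kappa_0(\omega)$ throughout. It equals
$$\eta\otimes\prod_\nu\big(2\varpi(\gl)-2\inp{\gl}{\nu}\big)e_H=\prod_\nu2\inp{\gl}{\gamma-\nu}\cdot\eta\otimes e_\gamma,$$
where $\nu$ runs over the $\faq$-weights of $F$ other than $\gamma$, each taken with its multiplicity in $\cH_\xi\otimes F$. The leading part of $b$ is thus a non-zero scalar polynomial, and $\det b\not\equiv0$.
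\end{proof}

\begin{cor}\label{c:mero}
The function $\gl\mapsto j_H(P:\xi:\gl:\eta)$ extends meromorphically to $\faqdc$.
\end{cor}

\begin{proof}
By (\ref{e:bound}) and (\ref{e:jeps}) it is holomorphic on the interior $\Omega$ of $\Omega_{P,P}$. By Lemma \ref{l:smooth}, equation (\ref{e:shift}) holds on all of $G$ if $\gl\in\Omega-m\gamma$, with $m$ large. Restrict it to $K$, using $\eps_\gl(\eta)(nak)=a^{\gl+\rho_0}\eps_\gl(\eta)(k)$. We obtain
$$\eps_{\gl+\gamma}(\eta)|_K=D_\gl\big(\eps_\gl(b(\gl)^{-1}\eta)|_K\big),$$
where $D_\gl$ is a differential operator on $K$ with smooth coefficients, polynomial in $\gl$. This identity continues the family meromorphically, as distributions on $K$, to $\Omega+\gamma$, then to $\Omega+2\gamma$, and so on. Each step loses a fixed number of derivatives, and the transformation rule under $M$ persists. By (\ref{e:dom}) these sets increase to $\faqdc$.
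\end{proof}

\section{H-fixed distribution vectors, arbitrary parabolic subgroups}\label{s:gen}

For $Q\in\cP(A)$ and $f\in C^0(K:\xi)$, the integral (\ref{I1}) reads
\begin{equation}\label{e:j}
\inp{j_H(Q:\xi:\gl:\eta)}{f}=\int_{H_Q\bs H}a_Q(h)^{-\gl+\rhoQh+\rho_Q}\,\inp{\eta}{f(k_Q(h))}.
\end{equation}

\begin{thm}\label{t:main}
Let $Q\in\cP(A)$ and let $P\succeq Q$ be $\fq$-extreme. Let $\xi$ be a finite dimensional unitary representation of $M$ and $\eta\in\cH_\xi^{H_M}$.
\begin{enumerate}
\item[\rm(a)] On an open neighborhood of $\Omega_{P,Q}$, the integral {\rm(\ref{e:j})} converges absolutely for all $f\in C^0(K:\xi)$, and defines a holomorphic function of $\gl$ with values in $C^{-0}(K:\xi)$.
\item[\rm(b)] This function extends to a meromorphic $C^{-\infty}(K:\xi)$-valued function on $\faqdc$, independent of $P$. Its value at a regular point $\gl$ is fixed by $\pi_{Q,\xi,\gl-\rhoQh}(H)$.
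\item[\rm(c)] Let $P\succeq Q'\succeq Q$. For $\gl\in\Omega_{P,Q'}$ and $f\in C^\infty(K:\xi)$,
\begin{equation}\label{e:weak}
\inp{j_H(Q':\xi:\gl:\eta)}{f}=\inp{j_H(Q:\xi:\gl:\eta)}{A(Q:Q':\xi:-\bar\gl+\rhoQh)f},
\end{equation}
and all integrals involved converge absolutely. As meromorphic functions,
\begin{equation}\label{e:strong}
j_H(Q':\xi:\gl:\eta)=A(Q':Q:\xi:\gl-\rhoQh)\,j_H(Q:\xi:\gl:\eta).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
We keep the notation of Section \ref{s:open}. By (\ref{e:open}), applied to $\Delta^{-t}a_P(\cdot)^{2\rho_P-t\gamma}$,
$$\int_{H_P\bs H}a_P(h)^{2\rho_P-t\gamma}=\int_{K\cap PH}\Delta(k)^{-t}\,dk.$$
This is finite for $t=0$. As $\Delta$ is real analytic and $K$ is compact, the Weierstrass preparation theorem shows that it is finite for some $t>0$, which we fix. Apply Lemma \ref{l:stages} to the left-hand side. The inner integral, as a function on $G$, is left $N_Q$-invariant and right $K$-invariant, and transforms under $A$ by $\rho_P+\rho_Q-t\gamma$. It therefore equals $c\,a_Q(\cdot)^{\rho_P+\rho_Q-t\gamma}$ with $0<c\le\infty$. Hence
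\begin{equation}\label{e:major}
\int_{H_Q\bs H}a_Q(h)^{\rho_P+\rho_Q-t\gamma}<\infty.
\end{equation}
If $\gl\in t\gamma+\Omega_{P,Q}$, then $t\gamma-\rho_0-\Re\gl\in\Gamma(Q)^\circ$. By Proposition \ref{p:ineq}, the integrand of (\ref{e:j}) is then bounded by $\|\eta\|\sup_K\|f\|$ times that of (\ref{e:major}). This gives convergence and holomorphy on the interior of $t\gamma+\Omega_{P,Q}$, which contains $\Omega_{P,Q}$ by (\ref{e:dom}). Thus (a) holds.

Let $\gl\in\Omega_{P,Q'}$ and $\nu=-\bar\gl+\rhoQh$. By Lemma \ref{l:order}(a) we have $\gl\in\Omega_{P,Q}$, and $\Re\inp{\nu}{\ga}\ge\inp{\rho_P}{\ga}>0$ for $\ga\in\gS(Q')\setminus\gS(Q)$. So the integrals in (\ref{e:weak}) converge, and (\ref{e:weak}) is Lemma \ref{l:stages} for $\varphi=\inp{\eta}{f_{Q',\nu}}$. Taking adjoints gives (\ref{e:strong}) on $\Omega_{P,Q'}$.

Again by Lemma \ref{l:order}(a), none of the hyperplanes in Proposition \ref{p:KS} contains $-\rhoQh+\faqdc$. So $A(Q':Q:\xi:\gl-\rhoQh)$ and its inverse are meromorphic in $\gl\in\faqdc$. For $Q'=P$ we get
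\begin{equation}\label{e:inv}
j_H(Q:\xi:\gl:\eta)=A(P:Q:\xi:\gl-\rhoQh)^{-1}j_H(P:\xi:\gl:\eta),
\end{equation}
and Corollary \ref{c:mero} provides the continuation. It is independent of $P$, since any two of the sets $\Omega_{P,Q}$ have interior points in common. The integral (\ref{I1}) is $H$-invariant where it converges. This invariance and (\ref{e:strong}) persist under continuation.
\end{proof}

This completes the proof of the result described in the introduction. In \cite{BK} the group $H$ is essentially connected, and $\xi$ is assumed to extend to the group $M_0$ below. Neither assumption was needed. We adopt the first from now on, to conform with the literature quoted.

\begin{rem}\label{r:P0}
Let $P_0=M_0A_0N_0$ be the parabolic subgroup with Lie algebra $\fs$. It is the minimal $\gs\theta$-stable parabolic subgroup containing $P$. As $M$ meets every component of $M_0$, we have $M_0=ML$ and $P_0H=PH$. The normal subgroup $M\cap L$ of $M$ fixes $\eta$. So the representation of $M$ generated by $\eta$ extends to a representation of $M_0$ that is trivial on $L$. For this representation, $\eps_\gl(\eta)$ is by definition the vector $j(P_0:\xi:\gl)\eta$ of \cite[\S5]{Ban88}.
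\end{rem}

Let $\widehat\Omega_Q$ be the set of $\gl\in\faqdc$ such that $\Re\inp{\gl}{\beta}\le\max_P\inp{-\rho_P}{\beta}$ for every $\beta\in\gS(\faq)$ that is non-negative on $\Gamma(Q)^\circ$. The maximum is taken over the $\fq$-extreme $P\succeq Q$.

\begin{cor}\label{c:hull}
The function $j_H(Q:\xi:\cdot:\eta)$ is holomorphic on a neighborhood of $\widehat\Omega_Q$.
\end{cor}

\begin{proof}
By \cite[Lemma 3.2]{BS}, the singularities of $j(P_0:\xi:\cdot)$ lie in a locally finite union of hyperplanes $\inp{\gl}{\beta}=c$ with $\beta\in\gS(\faq)$. By (\ref{e:inv}), the polar set of $j_H(Q:\xi:\cdot:\eta)$ is then a locally finite union of such hyperplanes. Each of them misses every $\Omega_{P,Q}$, by Theorem \ref{t:main}(a). Hence $\beta$ has constant sign on $\Gamma(Q)^\circ$, say $\beta\ge0$, and $\Re c>\inp{-\rho_P}{\beta}$ for every $P$. So the hyperplane misses $\widehat\Omega_Q$.
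\end{proof}

\section{Eisenstein integrals}\label{s:eis}

Let $(\tau,V_\tau)$ be a finite dimensional unitary representation of $K$. We apply Theorem \ref{t:main} with $\xi=\tau|_M$. For $\eta\in V_\tau^{H_M}$ and $\gl\in\Omega_{P,Q}$, put
\begin{equation}\label{e:E}
E_H(Q:\eta:\gl)(x)=\int_{H_Q\bs H}a_Q(hx^{-1})^{-\gl+\rhoQh+\rho_Q}\,\tau(k_Q(hx^{-1}))^{-1}\eta.
\end{equation}
This converges, and is a matrix coefficient: for $u\in V_\tau$ and $f^u(k)=\tau(k)u$,
\begin{equation}\label{e:coef}
\inp{E_H(Q:\eta:\gl)(x)}{u}=\inp{j_H(Q:\xi:\gl:\eta)}{\pi_{Q,\xi,-\bar\gl+\rhoQh}(x^{-1})f^u}.
\end{equation}

Let $\cW\subseteq N_K(\fa)\cap N_K(\faq)$ be a set of representatives for the Weyl group of $\gS(\faq)$ modulo the image of $N_{K\cap H}(\faq)$. For $w\in\cW$, the involution belonging to $wHw^{-1}$ agrees with $\gs$ on $\fa$, so it defines the same ordering and the same group $L$. Put $V_\tau^0=V_\tau^{K\cap L}$ and $\cA=\bigoplus_{w\in\cW}(V_\tau^0)^{M\cap wHw^{-1}}$. For $\psi\in\cA$ let
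$$E(Q:\psi:\gl)(x)=\sum_{w\in\cW}E_{wHw^{-1}}(Q:\psi_w:\gl)(xw^{-1}).$$
This is the Eisenstein integral of \cite[\S8]{BK}, once a $\tau$-spherical function on $M/(M\cap wHw^{-1})$ is identified with its value at the origin. Let $\widehat\Upsilon_Q$ be the intersection of the sets $\widehat\Omega_Q$ formed for the groups $wHw^{-1}$.

\begin{cor}
Let $Q\in\cP(A)$ and let $P\succeq Q$ be $\fq$-extreme.
\begin{enumerate}
\item[\rm(a)] For $\psi\in\cA$, the $C^\infty(G/H)\otimes V_\tau$-valued function $E(Q:\psi:\cdot)$ is meromorphic on $\faqdc$ and holomorphic on a neighborhood of $\widehat\Upsilon_Q$.
\item[\rm(b)] $E(P:\psi:\gl)$ equals the Eisenstein integral $E(P_0:\psi:\gl)$ of \cite{Ban92}.
\item[\rm(c)] There is a meromorphic function $C:\faqdc\to\End(\cA)$ with $\det C\not\equiv0$ such that $E(Q:\psi:\gl)=E(P:C(\gl)\psi:\gl)$.
\end{enumerate}
\end{cor}

\begin{proof}
The summands can be treated separately, so consider the one for $H$. Assertion (a) follows from (\ref{e:coef}), Theorem \ref{t:main} and Corollary \ref{c:hull}. By (\ref{e:jeps}) and (\ref{e:coef}),
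\begin{equation}\label{e:poisson}
E_H(P:\eta:\gl)(x)=\int_K\tau(k)^{-1}\eps_\gl(\eta)(kx)\,dk\qquad(\gl\in\Omega_{P,P}).
\end{equation}
For $\eta\in(V_\tau^0)^{H_M}$ this is the defining formula in \cite[\S3]{Ban92}, by Remark \ref{r:P0}. This proves (b).

Let $p$ be the orthogonal projection onto $V_\tau^0$; it commutes with $\tau(M)$. In (\ref{e:poisson}), substitute $lk$ for $k$ and average over $l\in K\cap L$. As $\eps_\gl(\eta)$ is left $L$-invariant, we get $E_H(P:\eta:\gl)=E_H(P:p\eta:\gl)$. Next, put
$$c(\gl)=\int_{N_Q\cap\bar N_P}a_P(n)^{-\gl+\rhoPh+\rho_P}\,\tau(k_P(n))^{-1}\,dn.$$
This commutes with $\tau(M)$, and $A(Q:P:\xi:-\bar\gl+\rhoPh)f^u=c(\gl)^*f^u$. So $c$ is meromorphic, and (\ref{e:weak}) gives $E_H(P:\eta:\gl)=E_H(Q:c(\gl)\eta:\gl)$. We may therefore take for $C(\gl)$ the restriction of $p\,c(\gl)^{-1}$ to $(V_\tau^0)^{H_M}$, provided that both $c(\gl)$ and this restriction are invertible for some $\gl$.

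As in \cite{BK} we let $\gl$ tend to infinity, but we do not need stationary phase. On $N_Q\cap\bar N_P\subseteq\theta N_0$ we have
$$a_P(n)^{-\gamma}=\|n^{-1}v\|^2=1+\|n^{-1}v-v\|^2.$$
The map $n\mapsto\R n^{-1}v$ is a homeomorphism from $\theta N_0$ onto the open cell of $G/P_0$. Hence $a_P(n)^\gamma$ has its maximum $1$ at $e$, and is bounded away from $1$ outside each neighborhood of $e$. The finite measures $a_P(n)^{2\rho_P+s\gamma}dn$, divided by their masses $m_s$, thus concentrate at $e$ as $s\to\infty$. For $\gl_s=-\rho_0-s\gamma$ we find $m_s^{-1}c(\gl_s)\to I$, and so $m_s\,p\,c(\gl_s)^{-1}\to p$. Both invertibility statements hold for large $s$.
\end{proof}

\section{The group case}\label{s:group}

Finally, let $G=G_1\times G_1$, with $H$ the diagonal, $K=K_1\times K_1$, $Q=Q_1\times Q_1$ and $\gl=(\gl_1,-\gl_1)$. Then $L$ is trivial, $\rhoQh=0$ and $\gS(Q)_-=\emptyset$, so (\ref{e:E}) converges for all $\gl$. The integral over $H_Q\bs H\simeq Q_1\bs G_1$ may be written as an integral over $K_1$. Write $\tau(k,k')\eta=\tau_1(k)\,\eta\,\tau_2(k')^{-1}$. The point $y\in G_1\simeq G/H$ is represented by $(e,y^{-1})$, and (\ref{e:E}) becomes
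$$E_H(Q:\eta:\gl)(e,y^{-1})=\int_{K_1}a_{Q_1}(ky)^{\gl_1+\rho_{Q_1}}\,\tau_1(k)^{-1}\,\eta\,\tau_2(k_{Q_1}(ky))\,dk.$$
This is Harish-Chandra's Eisenstein integral for $Q_1$, in agreement with \cite[Cor.~9.6]{BK}.

\end{document}
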